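\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Gc}{\Gamma_{\rm c}}
\newcommand{\gS}{\gamma_\Sigma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathscr E'}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
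\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Hom}{\mathcal Hom}
\newcommand{\Ext}{\mathcal Ext}
\newcommand{\RHom}{R\mathcal Hom}
\newcommand{\Lot}{\otimes^{L}}
\newcommand{\el}{{\rm(ell)}}
\newcommand{\hol}{{\rm(hol)}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Generalized Poincar\'e duality in the BRST formalism]{Generalized Poincar\'e duality and non-degeneracy of the phase space in the BRST formalism on curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The criterion of Wrochna and Zahn for non-degeneracy of the BRST phase space assumes a generalized Poincar\'e duality. For theories with analytic coefficients on a Cauchy surface, we prove this duality on every region under two local algebraic conditions, which allow for reducible gauge symmetries and infinite-dimensional stabilizers. We show that the conditions are also necessary, for translation invariant theories in any dimension and for elliptic theories on curved spacetimes of dimension at most four. In the translation invariant case the non-degeneracy criterion holds even where the duality fails. In general it does not: we give a Maxwell-like counterexample on a flat four-dimensional spacetime.
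\end{abstract}

\maketitle

\section{Introduction \& summary}

\subsection{Introduction}
The observables of a linear gauge theory are built from a phase space $(\cV,q)$. The hermitian form $q$ can be degenerate, and one would like to detect this from the gauge symmetry alone. Wrochna and Zahn \cite{WZ} approach the problem in an abstract version of the BRST formalism. They describe the phase space by a nilpotent operator $\gS$ acting on Cauchy data, and consider the natural maps
\begin{equation}\label{eq:ij}
H^0_{\rm c}(\gS^*)\stackrel{\imath}{\longrightarrow}H^0(\gS^*)\stackrel{\jmath}{\longrightarrow}\big(H_{0,\rm c}(\gS)\big)^*.
\end{equation}
Their theorem \cite[Subsect.~2.6]{WZ} says that $q$ is non-degenerate iff $\jmath\circ\imath$ is injective. If $\jmath$ is injective, a property they call \emph{generalized Poincar\'e duality}, this becomes
\begin{equation}\label{eq:crit}
q\text{ is non-degenerate}\iff\imath\text{ is injective}.
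\end{equation}
The right-hand side is easy to test. It asks whether every compactly supported pure gauge configuration comes from a compactly supported gauge parameter. The validity of the duality is left open in \cite{WZ}.

Here we ask which theories satisfy the duality on all regions of the Cauchy surface $\Sigma$, and whether \eqref{eq:crit} survives when they do not.

\subsection*{Overview of results}
Let $A$ be the part of $\gS$ that maps ghosts to fields, and suppose that its coefficients are real analytic. The equation $Au=0$ for stabilizers defines a module $\cM$ over the sheaf $\cD$ of analytic differential operators. Set $\cN_i=\Ext^i_\cD(\cM,\cD)$. The answer is governed by two conditions:
\[
\begin{aligned}
\el&\quad \cN_i\text{ is elliptic for all }i\geq1,\\
\hol&\quad \cN_i\text{ is holonomic for all }i\geq2.
\end{aligned}
\]
We prove in Thm.~\ref{thm:main} that together they imply the duality, hence \eqref{eq:crit}, on every region and for any topology of $\Sigma$. We also prove two converses. For translation invariant theories in any dimension, the duality on all regions is \emph{equivalent} to \el\ and \hol. On curved spacetimes of dimension at most four, and for theories satisfying \el, it is \emph{equivalent} to \hol.

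As to \eqref{eq:crit} itself, Thm.~\ref{thm:crit} shows that it needs no hypothesis at all for translation invariant theories, but that it is false in general. The counterexample is elliptic and analytic, and has normally hyperbolic gauge-fixed equations. It lives in four dimensions, which is the lowest possible for such an example.

\subsection*{Relation to other works}
Degeneracy has been analysed for Maxwell fields and $p$-forms \cite{SDH,Be}, and for Yang-Mills fields around flat connections \cite{CMSS}. Khavkine \cite{Kh1,Kh2} relates it to compatibility complexes and treats gravity on backgrounds of constant curvature. These examples reduce to Poincar\'e duality for a locally constant sheaf of finite rank. Solvability with control of supports for operators with finite-dimensional formal cokernel is studied in \cite{IMOT}. Our concern is the situation where no such finiteness is assumed, and the necessity of the conditions.

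Several of the ideas we use are classical. Serre \cite{Se} showed that duality can fail for $\bar\partial$ on domains of $\cc^2$. The modules $\cN_i$ play a central role in the work of Malgrange and Palamodov on overdetermined systems and Hartogs extension \cite{Ma2,Pa1,Pa2}; see also \cite{Kw} for finiteness theorems with analytic coefficients. For a single scalar operator with constant coefficients \hol\ is void, and our first converse reduces to the theorem that only elliptic operators are surjective on all open sets \cite[Sect.~10.8]{Ho}. The translation argument and the null solutions in Subsect.~\ref{ss:flat} are modelled on that scalar theory and on the continuity principle of complex analysis.

\subsection{Outlook}
We do not know whether \hol\ is necessary for elliptic theories with variable coefficients in dimension five and higher. For variable coefficients we also prove no converse without \el. Finally, our positive results require $A$ to be analytic, and Subsect.~\ref{ss:smooth} shows that this cannot simply be dropped.

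\subsection{Plan of the paper}
Sect.~\ref{sec:crit} sets up the problem and states the theorems. Sufficiency of the conditions is proved in Sect.~\ref{sec:suff}, and necessity in Sect.~\ref{sec:nec}. Sect.~\ref{sec:ex} contains applications and the counterexamples.

\section{Non-degeneracy of the phase space}\label{sec:crit}

\subsection{Notations --- BRST formalism}
Let $(M,g)$ be an oriented globally hyperbolic spacetime of dimension $n=d+1$, with spacelike Cauchy surface $\Sigma$. We write $\Gamma$, $\Gc$ and $\cE$ for smooth sections, compactly supported smooth sections and compactly supported distributional sections.

A theory in the sense of \cite[Subsect.~2.5]{WZ} is a pair $L,\gamma$ of differential operators on a hermitian bundle graded by a ghost number in $\{-1,0,1\}$. The operator $L=L^*$ is Green hyperbolic and reverses the ghost number. The operator $\gamma$ lowers it by one, satisfies $\gamma^2=0$ and $\gamma^*L=L\gamma$, and has no compactly supported homology in degree $-1$. We only use the resulting structure on Cauchy data.

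\begin{hypothesis}\label{hyp}
On a graded hermitian bundle $V_\rho$ over $\Sigma$ we have:
\begin{enumerate}
\item a differential operator $\gS$ lowering the ghost number by one, with $\gS^2=0$;
\item a differential operator $G_\Sigma=-G_\Sigma^*$ reversing the ghost number, with a differential inverse, such that $\gS^*G_\Sigma=G_\Sigma\gS$.
\end{enumerate}
\end{hypothesis}

The algebraic relations are derived in \cite{WZ}. That the operators are differential is our standing assumption on the choice of Cauchy data.

A \emph{region} is an open set $\Omega\subset\Sigma$. Restricting the operators to $\Omega$ corresponds to restricting the theory to the Cauchy development of $\Omega$. The phase space of $\Omega$ is
\[
\cV=H_{0,\rm c}(\gS)=\frac{\Ker\gS|_{\Gc}}{\Ran\gS|_{\Gc}}\bigg|_{[0]},\qquad \bar u\,q\,v={\rm i}(u|G_\Sigma v),
\]
and $\Rad q$ is the radical of $q$. In \eqref{eq:ij}, $H^0_{\rm c}$ and $H^0$ denote compactly supported and smooth cohomology at ghost number zero. The map $\imath$ is induced by inclusion and $\jmath$ by $(\cdot|\cdot)$.

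\subsection{Reduction to a single operator}
Let $E_0$ and $E_1$ be the parts of $V_\rho$ of ghost number $1$ and $0$, and let
\[
A:\Gamma(\Sigma;E_0)\to\Gamma(\Sigma;E_1)
\]
be the restriction of $\gS$. The symbol $\perp$ denotes the annihilator in $\Gamma(\Omega;E_1)$.

\begin{lemma}\label{lem:red}
On any region, $\jmath$ is injective iff $\Ran A|_\Gamma=(\Ker A^*|_{\Gc})^\perp$. Moreover,
\[
\Ker\imath\cong\frac{\Gc\cap\Ran A|_\Gamma}{\Ran A|_{\Gc}}\ \subset\ \frac{\Gc\cap(\Ker A^*|_{\Gc})^\perp}{\Ran A|_{\Gc}}=\Rad q .
\]
\end{lemma}

\begin{proof}
We work at ghost number zero, where $\gS^*=A^*$. The operator $G_\Sigma$ maps $\Ker\gS$ onto $\Ker A^*$ and $\Ran A$ onto $\Ran\gS^*$, with or without compact supports. Since $(v|G_\Sigma f)=-(G_\Sigma v|f)$, a section $f$ annihilates $\Ker A^*|_{\Gc}$ iff $(v|G_\Sigma f)=0$ for all $v\in\Ker\gS|_{\Gc}$. Any such $f$ satisfies $\gS f=0$, because $\Ran\gS^*|_{\Gc}\subset\Ker\gS^*|_{\Gc}$. The claims now follow from the definitions.
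\end{proof}

\subsection{Notations --- $\cD$-modules}

\begin{definition}
The theory is \emph{analytic} if $\Sigma$, $E_0$, $E_1$ and $A$ are real analytic. It is \emph{translation invariant} if $\Sigma=\rr^d$, the bundles are trivial and $A$ has constant coefficients.
\end{definition}

Neither notion restricts the time dependence of the background.

For an analytic theory let $X$ be a complexification of $\Sigma$, and $\cD=\cD_X|_\Sigma$. We refer to \cite{Ka1} for $\cD$-modules. Let $\cD(E)$ be the left module of analytic differential operators from $E$ to the trivial line bundle, and set
\[
\cM=\cD(E_0)/\cD(E_1)A,\qquad\cN_i=\Ext^i_\cD(\cM,\cD).
\]
The $\cN_i$ are coherent right modules. The characteristic variety of a coherent module $\cN$ is a conic involutive analytic set $\Char\cN\subset T^*X$, considered over a neighbourhood of $\Sigma$. The module is \emph{elliptic} if $\Char\cN$ contains no non-zero element of $T^*\Sigma$, and \emph{holonomic} if $\dim\Char\cN\leq d$. One has
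\begin{equation}\label{eq:codim}
\Char\cN_i\subset\Char\cM,\qquad\codim\Char\cN_i\geq i,\qquad\cN_i=0\ \text{ for }i>d.
\end{equation}
In particular \el\ holds whenever $\cM$ is elliptic, for example when $A$ has an injective principal symbol in the sense of Douglis and Nirenberg.

In the translation invariant case $A$ is an $l\times k$ matrix over $R=\cc[\partial_1,\dots,\partial_d]$. By flatness $\cN_i=N_i\otimes_R\cD$, where
\[
N_i={\rm Ext}^i_R(R^k/R^lA,R).
\]
The fibres of $\Char\cN_i$ are the asymptotic cone of the algebraic set $\supp N_i\subset\cc^d$. So \el\ says that $\supp N_i$ has no real point at infinity for $i\geq1$, and \hol\ says that $\dim_\cc N_i<\infty$ for $i\geq2$.

\subsection{Non-degeneracy criteria}

\begin{theorem}\label{thm:main}
Consider an analytic theory.
\begin{enumerate}
\item If \el\ and \hol\ hold, then $\jmath$ is injective on every region. Hence on every region $\Rad q\cong\Ker\imath$, and $q$ is non-degenerate iff $\imath$ is injective.
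\item If the theory is translation invariant, the following are equivalent:
\begin{enumerate}
\item $\jmath$ is injective on every region;
\item $\jmath$ is injective on every star-shaped region;
\item \el\ and \hol\ hold.
\end{enumerate}
\item If $n\leq4$ and \el\ holds, then $\jmath$ is injective on every region iff \hol\ holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:crit}
\begin{enumerate}
\item For every translation invariant theory and every region, $\Rad q\cong\Ker\imath$ and \eqref{eq:crit} holds.
\item For every $n\geq4$ there is an analytic theory on a flat globally hyperbolic spacetime of dimension $n$, with $\cM$ elliptic and with normally hyperbolic gauge-fixed equations, for which $\imath$ is injective and $q$ is degenerate.
\end{enumerate}
\end{theorem}

\section{Sufficient conditions for the duality}\label{sec:suff}

\subsection{Elliptic modules}
Let $\cC$ be the left module of smooth functions and $\cF$ the right module of distributional densities. Let $\cC_{\rm a}\subset\cC$ and $\cF_{\rm a}\subset\cF_\infty\subset\cF$ be the submodules of analytic and smooth sections. Tensor products and homomorphisms are over $\cD$.

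All coherent modules below are subquotients of locally free ones, so they have good filtrations. By Cartan's Theorem A \cite{Ca,Gr}, near any compact subset of $\Sigma$ they have resolutions by free modules of finite rank. Since $\Sigma$ has finite cohomological dimension, the length of these resolutions does not matter. The next lemma collects classical facts.

\begin{lemma}\label{lem:ell}
Let $\cN$ be such a right module. Suppose it is elliptic, and set $\cS=\Hom(\cN,\cF)$.
\begin{enumerate}
\item If $m$ is a section of $\cN$ near a compact set, then near that set $mQ=0$ for some elliptic analytic scalar operator $Q$.
\item One has $\cN\Lot\cC_{\rm a}\cong\cN\Lot\cC$, and $\RHom(\cN,\cdot)$ takes the same value on $\cF_{\rm a}$, $\cF_\infty$ and $\cF$.
\item The support of a section of $\cS$ over a locally closed set $Z$ is open and closed in $Z$. Thus $\Gc(Z;\cS)=0$ if $Z$ has no compact component.
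\item Let $U\Subset U'\Subset U''$ be small concentric coordinate balls, and set $|s|=\max_j|s(m_j)|$ for generators $m_j$ of $\cN$. Then $\cS(U)$ is a Fr\'echet--Montel space for locally uniform convergence. If $\sup_{U'}|s|\leq c\sup_U|s|$ for all $s\in\cS(U'')$, then $\dim\cS(U'')<\infty$.
\item If $\cN$ is also holonomic, the complexes in (2) have finite-dimensional hypercohomology, with or without compact supports, on every relatively compact subanalytic open set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The annihilator of $m$ is a coherent right ideal whose principal symbols have no common real zero. By Theorem A and compactness it contains finitely many $Q_j$, of orders $r_j$, with the same property over the given set. Take $Q=\sum_jQ_jQ_j^*(-\Delta)^{r-r_j}$, where $r=\max r_j$ and the adjoints and the Laplacian refer to an analytic metric.

(2) By local solvability and analytic regularity, an elliptic $Q$ acts bijectively on $\cC/\cC_{\rm a}$, $\cF/\cF_{\rm a}$ and $\cF_\infty/\cF_{\rm a}$. So all Tor and Ext sheaves of $\cD/Q\cD$ with these quotients vanish. By (1), $\cN$ is locally a quotient of a finite sum of modules $\cD/Q\cD$, and the kernel is again elliptic. Induction on the degree gives the same vanishing for $\cN$.

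(3) The components $s(m_j)$ are analytic.

(4) The components solve elliptic equations, which gives the first claim. Under the stated inequality, $\sup_U|\cdot|$ is a norm on $\cS(U'')$ whose unit ball is precompact.

(5) By (2), the complexes are restrictions to $\Sigma$ of holomorphic de Rham or solution complexes of a holonomic module. These are constructible by Kashiwara's theorem \cite{Ka2}. Their restrictions are therefore $\rr$-constructible, and have the stated finiteness \cite[Sect.~8.4]{KS}.
\end{proof}

\subsection{The transposed complex}
Near any compact set, a resolution of $\cM$ extends $A$ to a complex of analytic differential operators
\begin{equation}\label{eq:cx}
E_0\stackrel{A}{\longrightarrow}E_1\stackrel{B}{\longrightarrow}E_2\longrightarrow\cdots.
\end{equation}
Set $\cM^\vee=\RHom(\cM,\cD)$, which has cohomology $\cN_i$ in degree $i$. The smooth sections of \eqref{eq:cx} represent $\cM^\vee\Lot\cC$. The transposed operators $\dots,B^t,A^t$, acting on distributional densities in degrees $\leq0$, form a complex of c-soft sheaves which represents
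\[
\cH=\cF\Lot\cM=\RHom(\cM^\vee,\cF).
\]
For a locally closed set $Z$ we put $H_i(Z)=H^{-i}_{\rm c}(Z;\cH)$. For a region, $H_0(\Omega)=\cE(\Omega)/A^t\cE(\Omega)$. If $Z,Z_1,Z_2$ are closed in a region $O$, there are exact sequences
\begin{gather}
H_i(O\setminus Z)\to H_i(O)\to H_i(Z)\stackrel{\partial}{\to}H_{i-1}(O\setminus Z)\to H_{i-1}(O),\label{eq:les}\\
H_i(Z_1)\oplus H_i(Z_2)\to H_i(Z_1\cap Z_2)\stackrel{\delta}{\to}H_{i-1}(Z_1\cup Z_2).\label{eq:mv}
\end{gather}
Write $\cS_i=\Hom(\cN_i,\cF)$. Truncating $\cM^\vee$ gives a distinguished triangle
\begin{equation}\label{eq:tri}
\cH_{\geq2}\longrightarrow\cH\longrightarrow\cH_{\leq1}\stackrel{+1}{\longrightarrow},
\end{equation}
where $\cH_{\geq2}=\RHom(\tau^{\geq2}\cM^\vee,\cF)$ and $\cH_{\leq1}=\RHom(\tau^{\leq1}\cM^\vee,\cF)$.

\begin{lemma}\label{lem:H}
Assume \el.
\begin{enumerate}
\item If $Z$ has no compact component, then $H^{-1}_{\rm c}(Z;\cH_{\leq1})=0$.
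\item The cone of $\cF_\infty\Lot\cM\to\cH$ has no cohomology in negative degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
The lowest cohomology sheaf of $\cH_{\leq1}$ is $\cS_1$, in degree $-1$. So (1) follows from Lemma~\ref{lem:ell}(3). The cone in (2) is $\RHom(\cM^\vee,\cF/\cF_\infty)$, which equals $\RHom(\cN_0,\cF/\cF_\infty)$ by Lemma~\ref{lem:ell}(2).
\end{proof}

We use two facts about a continuous linear map between Fr\'echet spaces \cite[Chap.~37]{Tr}. Its range is closed iff the range of its transpose is weak-$*$ closed. A subspace of the dual is weak-$*$ closed iff its intersections with the polars of neighbourhoods of zero are.

\begin{lemma}\label{lem:closed}
If $\jmath$ is injective on $\Omega$, then $A^t\cE(\Omega)$ is weak-$*$ closed. Under \el\ the converse holds.
\end{lemma}

\begin{proof}
If $\jmath$ is injective, then $\Ran A|_\Gamma$ is an annihilator by Lemma~\ref{lem:red}, so it is closed.

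Conversely, suppose $A^t\cE(\Omega)$ is closed. Then $\Ran A|_\Gamma$ is the annihilator of $\Ker A^t|_{\cE}$. Let $f$ annihilate $\Ker A^t|_{\Gc}$, and let $v\in\Ker A^t|_{\cE}$. Choose $U\Subset\Omega$ containing $\supp v$, and a complex \eqref{eq:cx} on $U$. By Lemma~\ref{lem:H}(2), the class of $v$ in $H_1(U)$ has a smooth representative. That is, $v=v_0+B^ty$ with $v_0\in\Ker A^t|_{\Gc}$ and $y\in\cE(U)$. Since $f$ annihilates $B^t\Gc(U)$, we have $Bf=0$ on $U$. Hence $\langle v,f\rangle=0$, and $f\in\Ran A|_\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
The hypotheses are local and the conclusion can be checked on each component. So we may assume that $\Omega=\Sigma$ is connected. By Lemma~\ref{lem:closed} it suffices to show that $A^t\cE(\Sigma)$ is weak-$*$ closed.

\step{Step 1. If $U\Subset\Sigma$ is open and subanalytic, then $A$ has closed range on $\Gamma(U)$.}
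It is enough to show that $\Ker B/\Ran A=H^1(U;\cM^\vee\Lot\cC)$ is finite-dimensional. This space has a finite filtration whose quotients are subquotients of
\[
H^{1-i}(U;\cN_i\Lot\cC),\qquad0\leq i\leq d.
\]
For $i=0$ this vanishes, since a free resolution of $\cN_0$ gives a complex of fine sheaves in degrees $\leq0$. For $i\geq2$ it is finite-dimensional by Lemma~\ref{lem:ell}(5).

For $i=1$ it is the cokernel, on smooth functions on $U$, of a presentation matrix of $\cN_1$. By Lemma~\ref{lem:ell}(1) we can include a relation $m_jQ_j=0$ with $Q_j$ elliptic for each generator $m_j$. The cokernel is then a quotient of $\bigoplus_jC^\infty(U)/Q_jC^\infty(U)$. If $U=\Sigma$ is compact, this is finite-dimensional. Otherwise $U$ has no compact component, and elliptic analytic operators are surjective on $C^\infty(U)$ by Malgrange's theorem \cite{Ma1}.

This settles the case of compact $\Sigma$. From now on $\Sigma$ is not compact.

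\step{Step 2. Every compact set lies in open subanalytic sets $U\subset U'\Subset\Sigma$ with}
\begin{equation}\label{eq:supp}
A^t\cE(\Sigma)\cap\cE(U)\subset A^t\cE(U').
\end{equation}
Start with a non-empty subanalytic $U\Subset\Sigma$ containing the compact set. The components of $\Sigma\setminus U$ form a locally finite family and all meet $\partial U$, so there are finitely many. Adding the compact ones to $U$, we may assume that none is compact.

By Lemma~\ref{lem:H}(1), the map $H^0_{\rm c}(U;\cH_{\leq1})\to H^0_{\rm c}(\Sigma;\cH_{\leq1})$ is injective. By \eqref{eq:tri}, the kernel of $H_0(U)\to H_0(\Sigma)$ therefore lies in the image of $H^0_{\rm c}(U;\cH_{\geq2})$. That space is finite-dimensional by Lemma~\ref{lem:ell}(5). Each element of the kernel already vanishes in $H_0(U')$ for some $U'\Subset\Sigma$, so one $U'$ works for all of them. This proves \eqref{eq:supp}.

\step{Step 3.}
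The polar of a neighbourhood of zero in $\Gamma(\Sigma)$ consists of distributions supported in a fixed compact set. By \eqref{eq:supp}, its intersection with $A^t\cE(\Sigma)$ equals its intersection with $A^t\cE(U')$, which is weak-$*$ closed by Step 1. Hence $A^t\cE(\Sigma)$ is weak-$*$ closed. The remaining assertions follow from Lemma~\ref{lem:red}.\qed

\section{Necessary conditions for the duality}\label{sec:nec}

\subsection{Translation invariant theories}\label{ss:flat}
A free resolution over $R$ gives a complex \eqref{eq:cx} with constant coefficients on all of $\rr^d$. We use the theorem of Ehrenpreis, Malgrange and Palamodov \cite{Eh,Ma2,Pa1}: if $U\subset\rr^d$ is open and convex, then the smooth functions and the distributions on $U$ are injective $R$-modules, and the smooth solutions of $Au=0$ on $\rr^d$ are dense in those on $U$.

By injectivity of distributions, the cohomology sheaf of $\cH$ in degree $-i$ is $\cS_i$. By injectivity of smooth functions and transposition, $H_i(U)=0$ for $i\geq1$, and $A^t\cE(U)$ is the annihilator of the solutions on $U$. By density, $H_0(U)\to H_0(\rr^d)$ is then injective. So \eqref{eq:les} gives
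\begin{equation}\label{eq:convex}
H_i(\rr^d\setminus U)=0\qquad\text{for $i\geq1$ and $U$ open and convex}.
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:crit}(1)]
Let $f\in\Gc(\Omega)$ annihilate $\Ker A^t|_{\Gc}$. Then $Bf=0$ on $\Omega$, hence on $\rr^d$. By injectivity $f=Au$ with $u\in\Gamma(\rr^d)$. Restricting $u$ to $\Omega$, we see that the inclusion in Lemma~\ref{lem:red} is an equality.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(2)]
Part (1) gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. Assume (b). Fix $e\in\rr^d\setminus\{0\}$, and let $\mathfrak U$ be the family of finite intersections of half-spaces $\{x\cdot\nu>0\}$ with $\nu\cdot e>0$.

\step{Step 1. If $\Omega=U_1\cup\dots\cup U_m$ with $U_j\in\mathfrak U$, then $H_1(\rr^d\setminus\Omega)=0$.}
By \eqref{eq:les} this group is the kernel of $H_0(\Omega)\to H_0(\rr^d)$. So let $w\in\cE(\Omega)$ with $w=A^tv$, $v\in\cE(\rr^d)$. Let $\tau_t$ be translation by $te$. Then $\tau_tw\in\cE(\Omega)$ for $t\geq0$, and we consider
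\[
I=\{t\geq0:\ \tau_tw\in A^t\cE(\Omega)\}.
\]
This set contains all large $t$, because then $\supp\tau_tv\subset\Omega$. It is open, because a compactly supported preimage can be translated slightly within $\Omega$. It is closed by Lemma~\ref{lem:closed}, because $\Omega$ is star-shaped about $e$. Hence $0\in I$, as required.

\step{Step 2. For every closed half-line $\ell$,}
\begin{equation}\label{eq:ray}
H^0_{\rm c}(\ell;\cS_i)=0\quad(i\geq1),\qquad H^1_{\rm c}(\ell;\cS_i)=0\quad(i\geq2).
\end{equation}
We first show by induction on $m$ that $H_i(\rr^d\setminus\Omega)=0$ for all $i\geq1$ and all $\Omega$ as in Step 1. The case $m=1$ is \eqref{eq:convex}, and the case $i=1$ is Step 1. For $m,i\geq2$, apply \eqref{eq:mv} to the complements $Z_1$ of $U_1\cup\dots\cup U_{m-1}$ and $Z_2$ of $U_m$. The set $Z_1\cup Z_2$ is the complement of $\bigcup_{j<m}(U_j\cap U_m)$, so both outer terms vanish by induction.

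The union of all members of $\mathfrak U$ is the complement of $\ell=\{-te:t\geq0\}$. Passing to the direct limit gives $H_i(\ell)=0$ for $i\geq1$. As $e$ is arbitrary and $A$ commutes with translations, this holds for every closed half-line. Since $\ell$ has dimension one, the hypercohomology spectral sequence reduces to
\[
0\to H^1_{\rm c}(\ell;\cS_{i+1})\to H_i(\ell)\to H^0_{\rm c}(\ell;\cS_i)\to0,
\]
and \eqref{eq:ray} follows.

\step{Step 3. Condition \el\ holds.}
Suppose that for some $i\geq1$ a real unit vector $\nu$ lies in the asymptotic cone of $\supp N_i$. By curve selection and Puiseux expansion there is a holomorphic curve $\zeta(s)\in\supp N_i$, defined for $\re s\geq c>0$, with
\[
\nu\cdot\zeta(s)=s,\qquad\zeta(s)=s\nu+O(|s|^\alpha),\qquad0\leq\alpha<1.
\]
Choose $\beta\in(\alpha,1)$, and for $p\in R$ define the smooth function
\[
u_p(x)=\int_{\re s=c}p(\zeta(s))\,e^{-x\cdot\zeta(s)-s^\beta}\,ds.
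\]
Moving the contour to the right shows that $u_p=0$ for $x\cdot\nu>0$. On the line $\rr\nu$, $u_p$ is an inverse Laplace transform. So $u_p=0$ iff $p$ lies in the prime ideal $\mathfrak p=\{p:p\circ\zeta=0\}$.

On densities $\partial_j$ acts from the right as $-\partial_j$, so $p\mapsto u_p$ is an injective $R$-linear map $R/\mathfrak p\to\cF(\rr^d)$. Since $\mathfrak p$ contains the annihilator of $N_i$, there is a non-zero homomorphism $N_i\to R/\mathfrak p$. The composition is a non-zero section of $\cS_i$ vanishing for $x\cdot\nu>0$. Restrict it to a half-line that starts in its support and has direction $\nu$. This contradicts the first part of \eqref{eq:ray}.

\step{Step 4. Condition \hol\ holds.}
Let $i\geq2$. For $a\neq b$, the half-line from $a$ through $b$ is the union of $[a,b]$ and a half-line starting at $b$. By \eqref{eq:ray} and the Mayer--Vietoris sequence, $\Gamma([a,b];\cS_i)\to(\cS_i)_b$ is bijective. Thus every germ continues along every segment.

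The sections of $\cS_i$ are analytic by Step 3, so the continuations along the segments from $0$ fit together. Hence $\cS_i(\rr^d)\to\cS_i(U)$ is bijective for a ball $U$ centred at $0$. By the open mapping theorem, the inequality in Lemma~\ref{lem:ell}(4) holds for larger balls $U'\Subset U''$. Therefore $\dim\cS_i(\rr^d)<\infty$. Each $\zeta\in\supp N_i$ gives a solution proportional to $e^{-x\cdot\zeta}$, and these are linearly independent. So $\supp N_i$ is finite, that is, $\dim_\cc N_i<\infty$.
\end{proof}

\subsection{Curved backgrounds in four dimensions}
We prove Thm.~\ref{thm:main}(3). By \eqref{eq:codim}, condition \hol\ is automatic for $d\leq2$, and for $d=3$ it concerns only $\cN_2$. So let $d=3$, assume \el, and suppose that $\jmath$ is injective on every region while $\cN_2$ is not holonomic. We write $\cS=\cS_2$ and derive a contradiction. Translations are no longer available, and a Baire argument takes their place.

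\step{Step 1. Choice of a point.}
Over a small connected neighbourhood in $X$ of some $x\in\Sigma$, the set $\Char\cN_2$ has an irreducible component $\Lambda$ of dimension $4$ whose projection $Y$ contains $x$. We claim that $Y$ is the whole neighbourhood.

Otherwise $Y$ is a proper analytic subset. Since $\Lambda$ is involutive, it is invariant under the Hamiltonian flows of functions vanishing on $Y$. Over smooth points of $Y$ these flows are the translations by conormal covectors. The conormal bundle has dimension $3$, so it does not contain $\Lambda$. As $\Lambda$ is conic, its fibres over a dense subset of $Y$ contain complex planes through $0$. By compactness of the Grassmannian, so does its fibre over $x$. But every complex plane in $\cc^3$ contains a non-zero real vector, which contradicts \el.

Outside a nowhere dense analytic subset of this neighbourhood, the fibres of $\Char\cN_2$ therefore have dimension one, and the holonomic module $\cN_3$ is a flat connection. Such a subset contains no open piece of $\Sigma$. Fix $x_0\in\Sigma$ outside it. The fibre of $\Char\cN_2$ over $x_0$ is then a finite union of complex lines.

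\step{Step 2. The space $\cS(U)$ is infinite-dimensional for all small balls $U$ about $x_0$.}
Choose a smooth complex curve $Y'\subset X$ through $x_0$ whose conormal plane contains none of these lines. By the theorem on non-characteristic restriction \cite{Ka1,SKK}, the restriction $\cN'$ of $\cN_2$ to $Y'$ is coherent, $\Char\cN'$ is the image of $\Char\cN_2|_{Y'}$ in $T^*Y'$, and the two modules have isomorphic spaces of germs of holomorphic solutions at $x_0$.

Here $\Char\cN'=T^*Y'$, so there is a non-zero homomorphism $\cN'\to\cD_{Y'}$ near $x_0$. It sends germs of holomorphic functions to solutions of $\cN'$. The kernel of this map is finite-dimensional, because it is defined by non-trivial ordinary differential equations. Hence $\cS_{x_0}$ has uncountable dimension. It is the increasing union of the spaces $\cS(U)$ over a sequence of balls, and the claim follows.

\step{Step 3. A set with $H_1=0$.}
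The microsupport of a holomorphic solution complex is the characteristic variety \cite[Thm.~11.3.3]{KS}. By Lemma~\ref{lem:ell}(2) and \cite[Prop.~5.4.13]{KS}, the microsupport of $\cH_{\geq2}$ therefore lies in
\[
\{\re\zeta:\ \zeta\in\Char\cN_2\cup\Char\cN_3,\ \zeta\text{ over }\Sigma\}.
\]
Over $x_0$ this is a finite union of real planes. Choose coordinates $(x',x_3)$ centred at $x_0$ such that $dx_3$ lies in none of them. For small $\epsilon>0$ set
\[
\varphi=x_3+|x'|^2,\qquad C=\{x_3>-\epsilon,\ \varphi\leq\epsilon\}.
\]
Let $O$ be the part of a small coordinate ball where $x_3>-\epsilon$, with $\epsilon$ so small that $\overline C$ lies in the ball. Then $C$ is closed in $O$, connected and not compact.

Near $\overline C$, none of the covectors $dx_3$ and $d\varphi+\lambda\,dx_3$, $\lambda\geq0$, belongs to the microsupport of $\cH_{\geq2}$. By \cite[Prop.~5.4.8]{KS}, $d\varphi$ is then outside the microsupport of the extension by zero of $\cH_{\geq2}|_O$. The microlocal Morse lemma \cite[Cor.~5.4.19]{KS} says that the cohomology of this extension on $\{\varphi\leq a\}$ is independent of $a\leq\epsilon$. It vanishes for $a<-\epsilon$, so $H^*_{\rm c}(C;\cH_{\geq2})=0$.

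By \eqref{eq:tri} and Lemma~\ref{lem:H}(1), $H_1(C)=0$. For any closed $Z\subset C$, the map $H_1(O)\to H_1(Z)$ factors through $H_1(C)$. Hence by \eqref{eq:les},
\begin{equation}\label{eq:inj}
\partial:H_1(Z)\to H_0(O\setminus Z)\quad\text{is injective}.
\end{equation}

\step{Step 4. Analytic continuation is a closed condition.}
Let $U\Subset U'\Subset U''\Subset C^\circ$ be balls centred at $0$, and let $p\in\overline{U'}\setminus U$. Let $\cS_p\subset\cS(U)$ be the space of solutions that continue along the segment $Z_+=[0,p]$. We claim that $\cS_p$ is closed.

Since $\cN_3$ is a flat connection, $\Ext^j(\cN_3,\cF)=0$ for $j\geq1$ by the Poincar\'e lemma. So near $0$ the lowest cohomology sheaves of $\cH$ are the constant sheaf $\cS_3$ in degree $-3$ and $\cS$ in degree $-2$. By Lemma~\ref{lem:H}(2) the same holds for the smooth version of $\cH$. As $H^2(U;\cS_3)=0$, every $s\in\cS(U)$ is the class of a smooth $\sigma$ on $U$ with $B^t\sigma=0$. The map $\sigma\mapsto s$ is given by differential operators. It is thus a continuous surjection of Fr\'echet spaces, and it suffices to show that the preimage of $\cS_p$ is closed.

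Choose a half-open polygonal arc $Z_-\subset C$ running from $0$ to the plane $x_3=-\epsilon$, such that $Z_-\cap Z_+=\{0\}$ and $Z=Z_-\cup Z_+$ meets $U$ in a diameter. Sequence \eqref{eq:mv} reads
\[
H_2(Z_-)\oplus H_2(Z_+)\to\cS_0\stackrel{\delta}{\to}H_1(Z),
\]
where $\cS_0$ denotes the stalk of $\cS$ at $0$. The first summand maps to zero, since $\Gc(Z_-;\cS)=0$. The second has the same image as $\Gamma(Z_+;\cS)$, since $Z_+$ has dimension one. By \eqref{eq:inj}, we conclude that $s\in\cS_p$ iff $\partial\delta s=0$.

We compute this class. Let $\theta$ be a smooth function of the coordinate along the diameter, equal to $1$ near $Z_+\cap U$ and to $0$ near the opposite end. Let $\psi\in C^\infty_{\rm c}(U)$ equal $1$ near $Z\cap\supp d\theta$. Up to sign, $\delta s$ is represented along $Z$ by $\psi B^t(\theta\sigma)$, and $\partial\delta s$ is represented by
\[
w_\sigma=A^t\big(\psi B^t(\theta\sigma)\big).
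\]
This is supported in the compact set $\supp d\psi\cap\supp d\theta\subset O\setminus Z$ and depends continuously on $\sigma$. We have shown that $s\in\cS_p$ iff $w_\sigma\in A^t\cE(O\setminus Z)$. By Lemma~\ref{lem:closed} this condition is closed.

\step{Step 5. Conclusion.}
Let $W_m$ be the $1/m$-neighbourhood of $Z_+$. The Fr\'echet space $\cS_p$ is the increasing union of the sets of solutions that extend to $U\cup W_m$ with $|s|\leq m$ on $W_m$. These sets are convex and balanced, and they are closed by the Montel property. By Baire's theorem one of them is a neighbourhood of zero. So for some large $m$ and some $c$,
\[
\sup_{W_m}|s|\leq c\sup_U|s|\qquad\text{for all }s\in\cS(U'').
\]
Finitely many such sets $W_m$, for varying $p$, cover $\overline{U'}\setminus U$. By Lemma~\ref{lem:ell}(4), $\dim\cS(U'')<\infty$. This contradicts Step 2.\qed

\section{Examples and applications}\label{sec:ex}

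\subsection{Theories satisfying the duality}

\begin{corollary}
The map $\jmath$ is injective on every region in each of the following cases:
\begin{enumerate}
\item $\Sigma$ is a simply connected space of constant curvature, and $A$ is an operator between homogeneous bundles, invariant under the connected isometry group or a cover of it;
\item $n\leq3$, the theory is analytic and $\cM$ is elliptic;
\item the theory is analytic and $\Char\cM$ lies in the zero section.
\end{enumerate}
\end{corollary}

\begin{proof}
In (2) and (3), both conditions follow from \eqref{eq:codim}. In (1) the theory is analytic, and each fibre of $\Char\cN_i$ is a closed $SO(d,\cc)$-invariant cone of codimension at least $i$. For $d=1$ a proper cone is $\{0\}$. For $d\geq2$ a proper invariant cone lies in $\{\zeta\cdot\zeta=0\}$, which has no non-zero real point. Every non-zero orbit has dimension $d-1$, so an invariant cone of codimension at least two is contained in $\{0\}$.
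\end{proof}

Case (1) covers all invariant theories on Friedmann--Lema\^itre--Robertson--Walker spacetimes, with no restriction on spin, order or reducibility. Case (3) covers the Yang-Mills equation linearized around a solution with analytic Cauchy data. Indeed, by \cite[Subsect.~4.2]{WZ}, the equation $A(\phi_0,\phi_1)=0$ then includes $\phi_1=0$ and the vanishing of the covariant derivative of $\phi_0$.

\subsection{A Maxwell-like theory violating the criterion}
We prove Thm.~\ref{thm:crit}(2), first for $n=4$. Use coordinates $(z,s)$ on the flat manifold $\cc\times\rr/\zz$, and set
\[
W=\{|z|<\tfrac12\}\cup\{\re z>3\},\qquad\Sigma=(\cc\times\rr/\zz)\setminus(\partial W\times\{0\}).
\]
Thus we remove a circle and a line. Let $F$ be the flat hermitian line bundle over $\Sigma$ obtained from the trivial one by inserting the transition function $-1$ across $W\times\{0\}$. Let $M$ be the Cauchy development of $\{0\}\times\Sigma$ in $\rr\times\cc\times\rr/\zz$. It is flat and globally hyperbolic.

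Equip $V_0=F$ with its metric and $V_1=F^{\oplus3}$ with the form of signature $(-,+,+)$. Define
\[
\fd=(\partial_s,\,2\partial_{\bar z}),\qquad K=(\partial_t,\fd),\qquad P=\Box-KK^*,
\]
where $\Box=\partial_t^2-\Delta$ acts componentwise. This is Maxwell theory with the spatial gradient replaced by $\fd$. We have $\fd^*\fd=-\Delta$, hence
\[
K^*K=\Box,\qquad PK=0,\qquad P+KK^*=\Box.
\]
So $P,K$ form a gauge theory in the sense of \cite{HS}, with normally hyperbolic gauge-fixed operators. By \cite[Subsect.~2.7]{WZ} they define a BRST theory in which $A$ is the action of $K$ on Cauchy data. In the variables $(a_0,a,\partial_ta_0,\partial_ta)$,
\[
A(\phi_0,\phi_1)=(\phi_1,\ \fd\phi_0,\ -\fd^*\fd\phi_0,\ \fd\phi_1).
\]
Replace the last two variables by $\partial_ta_0+\fd^*a$ and $\partial_ta-\fd a_0$. This change has a differential inverse, and it turns $A$ into $(\phi_1,\fd\phi_0,0,0)$. So $\cM$ is the elliptic module of $\fd$, and we may apply Lemma~\ref{lem:red} with $\fd$ in place of $A$.

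\step{A vanishing property.}
A \emph{tube} is a set $\{{\rm dist}(z,\kappa)<\epsilon,\ |s|<\epsilon\}\cap\Sigma$, where $\kappa$ is a component of $\partial W$ and $\epsilon$ is small. We claim:
\begin{equation}\label{eq:tube}
\text{if $\fd u=0$ on a connected open set containing a tube, then $u=0$ there.}
\end{equation}
On the halves $\pm s>0$ of the tube, $u$ is given by holomorphic functions $h_\pm(z)$. They satisfy $h_+=h_-$ outside $\overline W$ and $h_+=-h_-$ on $W$, so both vanish. The claim follows by analyticity.

\step{The map $\imath$ is injective.}
Every compact subset of $\Sigma$ lies in a larger one whose complement has two components, each containing a tube. By \eqref{eq:tube}, if $\fd u$ has compact support then so does $u$.

\step{The form $q$ is degenerate.}
Let $\chi\in C^\infty(\cc)$ equal $0$ for $|z|\leq1$ and $1$ for $|z|\geq2$. The bundle $F$ is trivial over $\{\frac12<|z|<3\}$, so $f=\fd\chi$ defines a compactly supported section.

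Suppose $f=\fd u$. By \eqref{eq:tube}, $u=0$ for $|z|<1$ and for $|z|>2$. On $\{\frac12<|z|<3\}$ the function $u-\chi$ is analytic and vanishes for $|z|<1$, so $u=\chi$ there. This is absurd for $2<|z|<3$. Hence $f\notin\Ran\fd$.

On the other hand, Runge's theorem gives polynomials $p_m$ with $p_m\to1$ on $\{|z|\leq2\}$ and $p_m\to0$ locally uniformly on $\{\re z\geq\frac52\}$. Let $\theta\in C^\infty(\cc)$ equal $1$ for $\re z\leq\frac52$ and $0$ for $\re z\geq\frac{11}4$. The function $u_m=\theta\chi p_m$ vanishes near $\overline W$, so it is a section of $F$. Moreover
\[
\fd u_m=p_m\,\fd\chi+p_m\,\fd\theta\longrightarrow f
\]
locally uniformly. Hence $f$ annihilates $\Ker\fd^*|_{\Gc}$, and it defines a non-zero element of $\Rad q$.

For $n>4$, replace $\Sigma$ by its product with a flat torus of dimension $n-4$, and append the derivatives along the torus to $\fd$. The proof is unchanged.\qed

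\subsection{Non-analytic coefficients}\label{ss:smooth}
Every differential operator $\fd$ between trivial bundles on $\rr^d$ comes from a BRST theory on Minkowski space. To see this, use positive fibre metrics and set $Kc=(\partial_tc,\fd c)$ and $Tb=(b,0)$. For $a=(a_0,a_1)$ define $P=P^*$ by $(a|Pa)=\|\partial_ta_1-\fd a_0\|^2$. Then $PK=0$ and $T^*K=\partial_t$. Put
\[
\begin{aligned}
L(a,b,c,\bar c)&=(Pa+Tb,\ T^*a,\ K^*T\bar c,\ T^*Kc),\\
\gamma(a,b,c,\bar c)&=(Kc,\ 0,\ 0,\ b).
\end{aligned}
\]
One checks $L^*=L$, $\gamma^2=0$ and $\gamma^*L=L\gamma$, and $\gamma$ maps onto the sections of ghost number $-1$. The equation $Lu=h$ is solved by successive integrations in $t$, so $L$ is Green hyperbolic. With the Cauchy data $(a_1,\partial_ta_1,c,\bar c)$ we obtain $Ac=(\fd c,0)$. In particular, every system with constant coefficients occurs in Thm.~\ref{thm:main}(2).

Now take $\Sigma=\cc$ and $\fd u=(\partial_{\bar z}u,\chi u)$. Here $\chi=\sum_{j\geq0}\chi_j$, where $\chi_j$ is smooth, positive on the disc $D_j=\{|z-3j|<1\}$ and zero outside it. The operator $\fd$ has injective symbol.

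If $\fd u$ has compact support, then $u$ is holomorphic near infinity and vanishes on distant discs. So $u$ has compact support, and $\imath$ is injective. The section $f=(0,\chi_0)$ is not in $\Ran\fd$, since no entire function equals $1$ on $D_0$ and $0$ on $D_1$. By Runge's theorem, however, $f$ is a locally uniform limit of $\fd p_m$ for polynomials $p_m$. So $q$ is degenerate by Lemma~\ref{lem:red}. Thus with smooth coefficients, \eqref{eq:crit} already fails for an elliptic theory in three dimensions.

\end{document}
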